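\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ee}{\varepsilon}

\title{Nonseparable II$_1$ factors that embed into no group factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an ultraproduct II$_1$ factor, such as $R^\cU$, is not a subalgebra of any group von Neumann algebra, nor of any tracial von Neumann algebra with a Cartan subalgebra. This strengthens Popa's theorem that ultraproducts have no Cartan subalgebras. More generally, every copy of an ultraproduct inside a crossed product or an amalgamated free product intertwines into one of the algebras it is built from. We also construct, in ZFC, a hyperfinite II$_1$ factor of density $\aleph_1$ that embeds into no group von Neumann algebra. The embedding problem for separable factors remains open.
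\end{abstract}
\maketitle

\section{Introduction}

The first II$_1$ factors were built by Murray and von Neumann from discrete groups and their measure-preserving actions \cite{MvN43}. A basic theme of the subject is to determine how much these constructions miss. Connes found a II$_1$ factor that is not anti-isomorphic to itself, and hence is not a group factor \cite{Con75}. Ioana found factors that are not even twisted group factors \cite{Ioa11}. The first II$_1$ factors without Cartan subalgebras were discovered by Popa \cite{Pop83}. They are nonseparable and include the ultraproducts. Separable examples came later with Voiculescu's theorem on free group factors \cite{Voi96}.

These obstructions can disappear when the factor is enlarged. For instance, $M\mathbin{\overline\otimes}M^{\mathrm{op}}$ is always anti-isomorphic to itself, and $L(\F_2)$ sits inside a Bernoulli crossed product. This leads to the well-known question of whether every II$_1$ factor \emph{embeds} into a group factor, or at least into a factor with a Cartan subalgebra. Ozawa showed that no single separable II$_1$ factor contains all the others \cite{Oza04}. When the group is allowed to depend on the factor and to have any cardinality, we know of no earlier obstruction.

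In this article we answer both questions negatively. Our examples are nonseparable, and \emph{we do not settle the questions for separable factors}. By an \emph{ultraproduct II$_1$ factor} we mean a tracial ultraproduct $\prod_\cU M_n$, where $\cU$ is a free ultrafilter on $\N$ and the $M_n$ are finite factors with $\lim_\cU\dim M_n=\infty$. This covers matrix ultraproducts and ultrapowers of all II$_1$ factors.

\begin{theorem}\label{thm: main}
An ultraproduct II$_1$ factor does not embed into a tracial von Neumann algebra $N$ of any of the following kinds:
\begin{enumerate}
\item $N$ has a Cartan subalgebra;
\item $N=B\rtimes G$ for a trace-preserving cocycle action of a discrete group $G$ on an amenable tracial von Neumann algebra $B$;
\item $N=L^\infty(\G)$ for a compact quantum group $\G$ of Kac type.
\end{enumerate}
In particular, it embeds into no group, twisted group or group measure space von Neumann algebra.
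\end{theorem}

No countability assumption is made on $G$, $B$ or $\G$, so size is not the obstruction. Since the hyperfinite II$_1$ factor $R$ is a group factor, the theorem also shows that embeddability into group factors is not preserved by ultrapowers. Parts (1) and (2) follow from a more precise statement that needs no amenability. Here $\prec$ is Popa's intertwining relation, recalled in Section~\ref{sec: prelim}.

\begin{theorem}\label{thm: intertwine}
Let $M$ be an ultraproduct II$_1$ factor contained in a tracial von Neumann algebra $N$.
\begin{enumerate}
\item If $N=B\rtimes G$ is a cocycle crossed product by a discrete group, then $M\prec_NB$.
\item If $B\subset N$ is regular and $B'\cap N\subset B$, then $M\prec_NB$.
\item If $N=N_1*_BN_2$, then $M\prec_NN_1$ or $M\prec_NN_2$.
\end{enumerate}
\end{theorem}

Our last result shows that the obstruction already occurs among amenable factors, at the first uncountable density. A II$_1$ factor is called \emph{hyperfinite} if it is generated by a directed family of finite-dimensional subalgebras. Density always refers to the $2$-norm.

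\begin{theorem}\label{thm: hyperfinite}
There is a hyperfinite II$_1$ factor of density $\aleph_1$ that embeds into no twisted group von Neumann algebra, and into no $L^\infty(\G)$ with $\G$ of Kac type.
\end{theorem}

The continuum hypothesis is not used. Among amenable factors the result is optimal, because the only separable amenable II$_1$ factor is the group factor $R$ \cite{Con76}.

Let us describe the argument for $M\subset L(G)$. Fix $\ee>0$. Each element of $M$ is within $\ee$ of a linear combination of finitely many group elements. In an uncountable family, uncountably many members need the same number of terms. We construct an uncountable family of symmetries $v_\alpha\in M$ such that, for any uncountable subfamily, a single further symmetry $x$ makes the words $(v_\alpha x)^2$ dense in the symmetries of a fixed diffuse abelian algebra. All of these symmetries then need only boundedly many terms. A fourth moment estimate shows that this is impossible.

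We point out the earlier ideas on which this rests. Writing a whole sequence as words of controlled length in a few elements is the method of Galvin \cite{Gal95} and Bergman \cite{Ber06} for infinite symmetric groups. The pattern of first making an approximation uniform and then contradicting it by averaging appears in Ozawa's proof that $\prod_n\mathbb M_n(\C)$ does not embed into the uniform Roe algebra of a uniformly locally finite metric space \cite{Oza23}. The use of uncountability against regular subalgebras goes back to Popa \cite{Pop83}. Density $\aleph_1$ is reached by means of a coloring of Todor\v{c}evi\'c \cite{Tod87}.

\section{Preliminaries on intertwining and filtrations}\label{sec: prelim}

A tracial von Neumann algebra is a von Neumann algebra with a faithful normal tracial state $\tau$. Subalgebras and embeddings are unital and trace-preserving, and $E_B$ is the trace-preserving expectation onto $B$. ``Separable'' means separable in $\|\cdot\|_2$. A \emph{symmetry} is a self-adjoint unitary. We take $0\in\N$.

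For $P,B\subset N$ we write $P\nprec_NB$ if there is a net of unitaries $w\in P$ with $\|E_B(xwy)\|_2\to0$ for all $x,y\in N$. Otherwise we write $P\prec_NB$. We need three results about this relation, and we use them only for separable algebras. They are, in order, \cite[Theorem 2.1 and Corollary 2.3]{Pop06}, \cite[Corollary F.14]{BO08}, and \cite[Theorem 4.3]{IPP08} in the form given in \cite[Theorem 5.4]{PV10}.

\begin{theorem}\label{thm: known}
Let $N$ be a separable tracial von Neumann algebra and $P\subset N$ a subalgebra.
\begin{enumerate}
\item If $P\prec_NB$, then there are nonzero projections $p\in P$, $q\in B$ and a unital normal $*$-homomorphism $pPp\to qBq$.
\item If $P\nprec_NB_i$ for $1\le i\le r$, then there is a diffuse abelian $Q\subset P$ with $Q\nprec_NB_i$ for $1\le i\le r$.
\item Let $N=N_1*_BN_2$ and $0<\rho<1$. Let $m_\rho$ be the map that multiplies reduced words of length $n$ by $\rho^n$. If $\tau(w^*m_\rho(w))$ is bounded away from $0$ on the unitaries $w\in P$, then $P\prec_NN_1$ or $P\prec_NN_2$.
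\end{enumerate}
\end{theorem}

The following facts about ultraproducts are standard. For the first, see \cite[Section 7]{Pop83}. The second comes from residual finiteness of $\F_2$.

\begin{fact}\label{fact: ultraproduct}
In an ultraproduct II$_1$ factor, any two separable diffuse abelian subalgebras are unitarily conjugate. Every ultraproduct II$_1$ factor contains $L(\F_2)$.
\end{fact}

We also use the following theorem of ZFC, proved in \cite{Tod87}.

\begin{theorem}\label{thm: coloring}
There is a function $c:\{(\alpha,\beta):\alpha<\beta<\omega_1\}\to\N$ that takes every value on the pairs from every uncountable subset of $\omega_1$.
\end{theorem}

The next definition abstracts the number of terms in a Fourier expansion.

\begin{definition}
A \emph{filtration} of a tracial von Neumann algebra $N$ is an increasing sequence of subsets $(A_K)_{K\ge1}$ such that $\bigcup_KA_K$ is a weakly dense $*$-subalgebra, and for each $K$ there is $L$ with $A_KA_K\subset A_L$. A subset $S$ of the unit ball of $N$ is \emph{uniformly approximable} if for each $\ee>0$ there is $K$ such that every element of $S$ is within $\ee$, in $\|\cdot\|_2$, of a contraction in $A_K$.
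\end{definition}

The sets $A_K$ need not be linear subspaces. For $L(G)$ one should think of the elements with at most $K$ nonzero Fourier coefficients, located anywhere in $G$. By Kaplansky's density theorem, finite subsets of the unit ball are uniformly approximable. If $S$ and $T$ are uniformly approximable, then so are $ST$ and the $2$-norm closure of $S$. For $ST$ this follows from the inequality $\|st-ab\|_2\le\|s-a\|_2+\|t-b\|_2$ for contractions. In particular, uniform approximability is preserved under conjugation by a fixed unitary.

\section{Proofs of main results}

\subsection{Coded abelian subalgebras}

Let $\Omega=\{\pm1\}^\N$ with Haar measure. Fix an enumeration $(f_j)_{j\in\N}$ of the continuous functions $\Omega\to\{\pm1\}$, with $f_0=1$. These functions are $2$-norm dense in the symmetries of $L^\infty(\Omega)$.

\begin{definition}
A copy of $L^\infty(\Omega)$ in a tracial von Neumann algebra $M$ is \emph{coded} in $M$ if there is an uncountable family of symmetries $(v_\alpha)_{\alpha\in I}$ in $M$ with the following property. For every uncountable $J\subset I$ there is a symmetry $x\in M$ such that
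$$\{f_j:j\in\N\}\subset\{(v_\alpha x)^2:\alpha\in J\}.$$
\end{definition}

\begin{lemma}\label{lem: coded}
Suppose that $L^\infty(\Omega)$ is coded in $M$ and that $M\subset N$. Then the symmetries of $L^\infty(\Omega)$ are uniformly approximable for every filtration of $N$.
\end{lemma}

\begin{proof}
Fix $\ee>0$. For each $\alpha\in I$ choose $K(\alpha)$ and a contraction $a_\alpha\in A_{K(\alpha)}$ with $\|v_\alpha-a_\alpha\|_2\le\ee/4$. There is an uncountable $J\subset I$ on which $K(\alpha)$ has a constant value $K$. Let $x$ be the symmetry associated with $J$. After increasing $K$, there is a contraction $a\in A_K$ with $\|x-a\|_2\le\ee/4$. Choose $L$ with $A_KA_KA_KA_K\subset A_L$. For $\alpha\in J$, the contraction $(a_\alpha a)^2$ belongs to $A_L$ and is within $\ee$ of $(v_\alpha x)^2$. Hence $\{f_j:j\in\N\}$ is uniformly approximable, and so is its closure.
\end{proof}

\begin{proposition}\label{prop: ultraproduct}
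Every ultraproduct II$_1$ factor $M$ contains a coded copy of $L^\infty(\Omega)$. Consequently, if $M\subset N$ and $Q\subset M$ is separable, diffuse and abelian, then the symmetries of $Q$ are uniformly approximable for every filtration of $N$.
\end{proposition}

\begin{proof}
We first build finite models. For $k\ge1$, let $\Omega_k$ be the quotient of $\Omega$ onto finitely many coordinates through which $f_0,\dots,f_k$ all factor. Let $C_k$ be the set of all functions $c:\{0,1\}^k\to\{0,\dots,k\}$, and set
$$X_k=\Omega_k\times\{\pm1\}^{C_k}.$$
For $a\in\{0,1\}^k$ define an involution $t_a$ of $X_k$ by
$$t_a\big(\omega,(s_c)_{c\in C_k}\big)=\big(\omega,(f_{c(a)}(\omega)s_c)_{c\in C_k}\big).$$
In the matrix algebra $\mathbb B(\ell^2X_k)$, view $t_a$ as a permutation matrix, and view the functions $s_c$ and $f_0,\dots,f_k$ as diagonal matrices. All of these are symmetries. Since $t_as_ct_a=f_{c(a)}s_c$, we have
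\begin{equation}\label{eqn: code}
(t_as_c)^2=f_{c(a)}.
\end{equation}

Write $M=\prod_\cU M_n$. Since $\dim M_n\to\infty$ along $\cU$, we can choose $k(n)\to\infty$ along $\cU$ and possibly nonunital copies of $\mathbb B(\ell^2X_{k(n)})$ in $M_n$ whose units have trace tending to $1$ along $\cU$. This gives a unital embedding of $\prod_\cU\mathbb B(\ell^2X_{k(n)})$ into $M$. For each $j$, the matrix $f_j$ is defined for $\cU$-almost all $n$ and so gives an element of $M$. These elements commute and have the same joint distribution as the functions $f_j$ on $\Omega$. They therefore generate a copy of $L^\infty(\Omega)$.

For $\alpha\in I=\{0,1\}^\N$, let $\alpha|k$ be the initial segment of length $k$, and put $v_\alpha=(t_{\alpha|k(n)})_n\in M$. Given an uncountable $J\subset I$, pick distinct $\alpha_0,\alpha_1,\ldots\in J$. Define $c_k\in C_k$ by letting $c_k(a)$ be the least $j\le k$ with $\alpha_j|k=a$, or $0$ if there is no such $j$. For each fixed $j$ we have $c_k(\alpha_j|k)=j$ once $k$ is large. By \eqref{eqn: code}, the symmetry $x=(s_{c_{k(n)}})_n$ satisfies $(v_{\alpha_j}x)^2=f_j$ for every $j$. Thus our copy of $L^\infty(\Omega)$ is coded.

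The second assertion follows from Lemma~\ref{lem: coded}, since $Q$ is unitarily conjugate to this copy by Fact~\ref{fact: ultraproduct}.
\end{proof}

\subsection{Obstructions to uniform approximation}

\begin{lemma}\label{lem: flat}
Let $(A_K)$ be a filtration of $N$ and let $Q\subset N$ be a subalgebra. Suppose that for each $K$ there is a constant $C_K$ with the following property. For every $m\ge1$ there are unitaries $w_1,\dots,w_m\in Q$ such that
$$\Big|\tau\Big(a^*\sum_{i=1}^m\ee_iw_i\Big)\Big|\le C_K$$
for all contractions $a\in A_K$ and all signs $\ee_i\in\{\pm1\}$. Then the symmetries of $Q$ are not uniformly approximable.
\end{lemma}

\begin{proof}
Suppose that every symmetry of $Q$ is within $1/4$ of a contraction in $A_K$. Fix $m$ and put $y=m^{-1/2}\sum_i\ee_iw_i\in Q$. For every symmetry $s\in Q$ we then have
$$|\tau(sy)|\le\tfrac14\|y\|_2+C_Km^{-1/2}.$$
Choose symmetries $s_1,s_2\in Q$ with $s_1\operatorname{Re}y=|\operatorname{Re}y|$ and $s_2\operatorname{Im}y=|\operatorname{Im}y|$. Then $\operatorname{Re}\tau(s_1y)=\|\operatorname{Re}y\|_1$ and $\operatorname{Im}\tau(s_2y)=\|\operatorname{Im}y\|_1$. Hence
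\begin{equation}\label{eqn: L1}
\|y\|_1\le\tfrac12\|y\|_2+2C_Km^{-1/2}.
\end{equation}

Now let the signs be independent and uniform. We have $\E\|y\|_2^2=1$. In the expansion of $\E\|y\|_4^4$, only quadruples of indices that are equal in pairs contribute. There are at most $3m^2$ of them, and each contributes at most $m^{-2}$ in absolute value. So $\E\|y\|_4^4\le3$. H\"older's inequality gives
$$1=\E\|y\|_2^2\le(\E\|y\|_1)^{2/3}(\E\|y\|_4^4)^{1/3},$$
and therefore $\E\|y\|_1\ge3^{-1/2}$. Averaging \eqref{eqn: L1} yields $3^{-1/2}\le\frac12+2C_Km^{-1/2}$, which is false for large $m$.
\end{proof}

We treat crossed products and Cartan subalgebras together. For $B\subset N$, call a group $\cG$ of unitaries of $N$ \emph{adapted} to $B$ if $\cG$ normalizes $B$, the set $B\cup\cG$ generates $N$, and $E_B(u)u^*\in B$ for all $u\in\cG$. For any unitary $u$ normalizing $B$ and any $b\in B$ we have
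\begin{equation}\label{eqn: commutes}
E_B(u)u^*b=E_B(u)(u^*bu)u^*=E_B(bu)u^*=bE_B(u)u^*.
\end{equation}
So if $B$ is regular and $B'\cap N\subset B$, the full normalizer of $B$ is adapted. In a cocycle crossed product $B\rtimes G$, the group of all $bu_g$, with $b\in B$ unitary and $g\in G$, is adapted. An adapted group gives a filtration
\begin{equation}\label{eqn: filtration}
A_K=\Big\{\sum_{i=1}^Kb_iu_i: b_i\in B,\ \|b_i\|\le K,\ u_i\in\cG\Big\},
\end{equation}
which satisfies $A_KA_K\subset A_{K^2}$.

\begin{proposition}\label{prop: adapted}
Let $\cG$ be adapted to $B\subset N$ and let $\cG_0\subset\cG$ be a subset. Let $Q\subset N$ be a subalgebra contained in the $2$-norm closed span of $B\cG_0$. Suppose that there is a net of unitaries $w\in Q$ with $\|E_B(wu^*)\|_2\to0$ for all $u\in\cG_0$. Then the symmetries of $Q$ are not uniformly approximable for the filtration \eqref{eqn: filtration}.
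\end{proposition}

\begin{proof}
For $u\in\cG$ put $z_u=E_B(u)u^*$. By \eqref{eqn: commutes} it lies in the center of $B$. Applying $E_B$ to $E_B(u)=z_uu$ gives $z_uu=z_u^2u$. So $z_u$ is a central projection of $B$.

Let $e_u$ be the orthogonal projection of $L^2(N)$ onto the closure of $Bu$, so that $e_u(x)=E_B(xu^*)u$. It commutes with left multiplication by $B$. For $u,v\in\cG$ and $x\in N$,
$$e_ve_u(x)=E_B(xu^*)E_B(uv^*)v=z_{uv^*}e_u(x).$$
Thus $e_ve_u$ is a projection, and so $e_u$ and $e_v$ commute. Taking complements and products, we see that for each $P$ in the Boolean algebra generated by the $e_v$, and each $u\in\cG$, there is a central projection $z\in B$ with $Pe_u=ze_u$. Evaluating at $u$ shows that $z$ is unique. For fixed $u$, orthogonal projections $P$ therefore give orthogonal projections $z$.

Fix $m$. For finite $F\subset\cG_0$ put $R_F=\bigvee_{u\in F}e_u$. Since the $e_u$ commute, $R_F\le\sum_{u\in F}e_u$, and so $\|R_Fw\|_2\to0$ along our net. On the other hand, for fixed $w\in Q$ we have $R_Fw\to w$ as $F$ increases. We can thus choose inductively unitaries $w_1,\dots,w_m\in Q$ and finite sets $\emptyset=F_0\subset F_1\subset\dots\subset F_m\subset\cG_0$ with
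$$\|R_{F_{i-1}}w_i\|_2\le\frac1m,\qquad\|w_i-R_{F_i}w_i\|_2\le\frac1m.$$
The projections $P_i=R_{F_i}-R_{F_{i-1}}$ are pairwise orthogonal, and $\|w_i-P_iw_i\|_2\le2/m$.

Let $Y=\sum_i\ee_iw_i$ for some signs $\ee_i$, and let $u\in\cG$ be arbitrary. Write $P_ie_u=z_ie_u$, where $z_1,\dots,z_m$ are orthogonal central projections of $B$. Then
$$e_u\Big(\sum_i\ee_iP_iw_i\Big)=\Big(\sum_i\ee_iz_iE_B(w_iu^*)\Big)u,$$
and the right-hand side is a contraction. It follows that $\|e_uY\|_2\le3$ for every $u\in\cG$. For $a=\sum_{l=1}^Kb_lu_l\in A_K$ we obtain
$$|\tau(a^*Y)|\le\sum_{l=1}^K\|b_lu_l\|_2\,\|e_{u_l}Y\|_2\le3K^2.$$
So Lemma~\ref{lem: flat} applies.
\end{proof}

For a compact quantum group $\G$ of Kac type, the Haar state is a trace on $N=L^\infty(\G)$. By Peter--Weyl theory \cite{Wor98}, $L^2(N)$ is the orthogonal sum of the finite-dimensional coefficient spaces $H_\pi$ of the irreducible representations. Let $A_K$ be the union of the spaces $\bigoplus_{\pi\in F}H_\pi$ over all sets $F$ with $\sum_{\pi\in F}\dim\pi\le K$. A product of coefficients is a coefficient of the tensor product, so $A_KA_K\subset A_{K^2}$. Hence $(A_K)$ is a filtration.

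\begin{proposition}\label{prop: Kac}
For this filtration, the symmetries of a diffuse subalgebra $Q\subset L^\infty(\G)$ are not uniformly approximable.
\end{proposition}

\begin{proof}
Fix $m$. Since $Q$ contains a weakly null sequence of unitaries, we can choose, as in the previous proof, unitaries $w_1,\dots,w_m\in Q$ and disjoint finite sets $F_1,\dots,F_m$ of irreducibles with $\|w_i-P_iw_i\|_2\le2/m$. Here $P_i$ is the projection onto $\bigoplus_{\pi\in F_i}H_\pi$. If $a\in A_K$ is a contraction, then $P_ia\neq0$ for at most $K$ indices $i$. Hence $|\tau(a^*\sum_i\ee_iw_i)|\le K+2$ for all signs, and Lemma~\ref{lem: flat} applies.
\end{proof}

\subsection{Embeddings of ultraproducts}

To use Theorem~\ref{thm: known} we pass to a separable subalgebra.

\begin{lemma}\label{lem: separable}
Let $M,B_1,\dots,B_r\subset N$ be subalgebras with $M\nprec_NB_i$ for all $i$. For each $x\in N$ let $D(x)\subset N$ be a countable set. Then there is a countable unital $*$-algebra $S\subset N$ over $\mathbb Q[\sqrt{-1}]$ such that, with $N_0=S''$:
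\begin{enumerate}
\item $D(x)\subset S$ and $E_{B_i}(x)\in S$ for all $x\in S$ and all $i$;
\item there is a diffuse abelian $Q\subset M\cap N_0$ with $Q\nprec_{N_0}B_i\cap N_0$ for all $i$.
\end{enumerate}
Moreover, $E_{B_i}$ restricts to the expectation of $N_0$ onto $B_i\cap N_0$.
\end{lemma}

\begin{proof}
For each finite $F\subset N$, each $k\ge1$ and each $i$, choose a unitary $w=w(F,k,i)\in M$ with $\|E_{B_i}(xwy)\|_2<1/k$ for all $x,y\in F$. By closing off in countably many steps, we find $S$ that satisfies (1) and contains $w(F,k,i)$ whenever $F\subset S$. By normality $E_{B_i}(N_0)\subset N_0$, which gives the last assertion.

For a unitary $w$ and $x,y,x',y'\in N$ we have
$$\|E_{B_i}(xwy)-E_{B_i}(x'wy')\|_2\le\|x-x'\|_2\|y\|+\|x'\|\,\|y-y'\|_2.$$
Given $x,y\in N_0$, we make this small by choosing first $x'\in S$ and then $y'\in S$. So the unitaries $w(F,k,i)$ with $F\subset S$ witness that $M\cap N_0\nprec_{N_0}B_i\cap N_0$. Now (2) follows from Theorem~\ref{thm: known}(2).
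\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: intertwine}]
In cases (1) and (2) there is a group $\cG$ adapted to $B$. Suppose that $M\nprec_NB$. For $x\in N$ choose a countable $D(x)\subset\cG$ such that $x$ lies in the $2$-norm closed span of $BD(x)$. Take $S$, $N_0$ and $Q$ from Lemma~\ref{lem: separable}, and put $\cG_0=\cG\cap S$. The closed span of $B\cG_0$ contains $S$, and hence contains $Q$. Since $\cG_0\subset N_0$ and $Q\nprec_{N_0}B\cap N_0$, there is a net of unitaries $w\in Q$ with $\|E_B(wu^*)\|_2\to0$ for all $u\in\cG_0$. By Proposition~\ref{prop: adapted}, the symmetries of $Q$ are not uniformly approximable. As $Q\subset M$ is separable, diffuse and abelian, this contradicts Proposition~\ref{prop: ultraproduct}.

For (3), suppose that $M\nprec_NN_i$ for $i=1,2$. Let $D(x)$ consist of $E_B(x)$ together with a countable subset of $N_1\cup N_2$ generating a von Neumann algebra that contains $x$. Apply Lemma~\ref{lem: separable} with $B_i=N_i$. Then $N_0$ is invariant under $E_B$ and is generated by $N_1\cap N_0$ and $N_2\cap N_0$. Therefore
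$$N_0=(N_1\cap N_0)*_{B\cap N_0}(N_2\cap N_0).$$
Reduced words of $N_0$ are reduced words of $N$, so the map $m_\rho$ of $N$ restricts to that of $N_0$.

Filter $N$ by the linear spans $A_K$ of products of at most $K$ elements of $N_1\cup N_2$. By Proposition~\ref{prop: ultraproduct} there is $K$ such that every symmetry of $Q$ has distance at most $1/4$ from $A_K$. The same holds for self-adjoint contractions of $Q$, since they lie in the closed convex hull of the symmetries. Every unitary $w\in Q$ thus has distance at most $1/2$ from $A_K$. So the projection of $w$ onto the words of length at most $K$ has squared $2$-norm at least $3/4$, and
$$\tau(w^*m_\rho(w))\ge\tfrac34\rho^K.$$
By Theorem~\ref{thm: known}(3), $Q\prec_{N_0}N_i\cap N_0$ for some $i$. This contradicts the choice of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Suppose that $M\subset N$ is an ultraproduct II$_1$ factor. Case (3) is excluded by Propositions~\ref{prop: ultraproduct} and~\ref{prop: Kac}.

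In cases (1) and (2), Theorem~\ref{thm: intertwine} gives $M\prec_NB$ for an amenable subalgebra $B$. So there are a finite $F\subset N$ and $\delta>0$ with $\sum_{x,y\in F}\|E_B(xwy)\|_2\ge\delta$ for all unitaries $w\in M$. Take a copy $P\subset M$ of $L(\F_2)$ and a separable $E_B$-invariant subalgebra $N_0\subset N$ containing $P\cup F$. Then $P\prec_{N_0}B\cap N_0$. By Theorem~\ref{thm: known}(1), a nonzero corner of the factor $L(\F_2)$ is isomorphic to a subalgebra of a corner of $B$. This is impossible, since $B$ is finite and amenable.
\end{proof}

\subsection{A hyperfinite example}

\begin{proof}[Proof of Theorem \ref{thm: hyperfinite}]
Take $c$ from Theorem~\ref{thm: coloring}, and set $c(\alpha,\beta)=0$ for $\alpha\ge\beta$. Let $X=\Omega\times\{\pm1\}^{\omega_1}$ with the product measure. Let $\Lambda=\bigoplus_\N\{\pm1\}$ act on $\Omega$ by translation. Consider the group of all maps
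$$\big(\omega,(s_\beta)_\beta\big)\longmapsto\big(\lambda\omega,(h_\beta(\omega)s_\beta)_\beta\big),$$
where $\lambda\in\Lambda$ and each $h_\beta:\Omega\to\{\pm1\}$ is continuous. These are measure-preserving homeomorphisms of $X$. The group maps onto $\Lambda$ with kernel an elementary abelian $2$-group, so it is locally finite. Let $\Gamma$ be the subgroup generated by the sign changes of single coordinates of $X$ and by the involutions
$$t_\alpha\big(\omega,(s_\beta)_\beta\big)=\big(\omega,(f_{c(\alpha,\beta)}(\omega)s_\beta)_\beta\big),\qquad\alpha<\omega_1.$$
Then $|\Gamma|=\aleph_1$, and $\Gamma$ acts ergodically on $X$ by the zero-one law. The Bernoulli action of $\Gamma$ is essentially free and mixing. So the diagonal action on $Z=X\times\{\pm1\}^\Gamma$ is essentially free and ergodic, and
$$M=L^\infty(Z)\rtimes\Gamma$$
is a II$_1$ factor.

A finite subgroup $H<\Gamma$ and a finite $H$-invariant clopen partition of $Z$ generate a finite-dimensional subalgebra of $M$. These subalgebras form a directed family of cardinality $\aleph_1$ that generates $M$. The canonical unitaries $u_g$ are orthonormal. Hence $M$ is hyperfinite and has density exactly $\aleph_1$.

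We claim that $L^\infty(\Omega)$ is coded in $M$ by the symmetries $v_\alpha=u_{t_\alpha}$. As in \eqref{eqn: code}, the coordinate functions $s_\beta$ satisfy $(v_\alpha s_\beta)^2=f_{c(\alpha,\beta)}$. Given an uncountable $J\subset\omega_1$, it therefore suffices to find $\beta$ with $\{c(\alpha,\beta):\alpha\in J\}=\N$. Suppose that there is none. For each $\beta\in J$ choose a value $j(\beta)$ missing from this set. On some uncountable $J'\subset J$ the value $j(\beta)$ is constant. Then $c$ omits this value on the pairs from $J'$, contrary to Theorem~\ref{thm: coloring}. This proves the claim.

If $M\subset N$, Lemma~\ref{lem: coded} now shows that the symmetries of $L^\infty(\Omega)$ are uniformly approximable for every filtration of $N$. For $N=L^\infty(\G)$ this contradicts Proposition~\ref{prop: Kac}. For a twisted group von Neumann algebra it contradicts Proposition~\ref{prop: adapted}, applied with $B=\C$, $\cG_0=\cG$ and a weakly null sequence of unitaries in $L^\infty(\Omega)$.
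\end{proof}

\begin{remark}
A separable algebra contains no coded copy of $L^\infty(\Omega)$. Indeed, uncountably many $v_\alpha$ would lie in a $2$-norm ball of arbitrarily small radius, and this would force all the $f_j$ to coincide. So the argument above does not apply to separable II$_1$ factors, and we do not know whether they all embed into group factors.
\end{remark}

\end{document}
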